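\documentclass{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{hyp}[theo]{Assumption}
\newtheorem{hyps}[theo]{Assumptions}
\newtheorem{rem}[theo]{Remark}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\lip}[1]{[#1]_{\mathrm{Lip}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\title{A short proof of the consistency and asymptotic normality of recursive kernel estimators for piecewise-deterministic Markov processes}
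\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The jump rate of a piecewise-deterministic Markov process can be recovered from three recursive kernel estimators computed along one long trajectory. Their joint strong consistency and asymptotic normality form the main theorem of a paper by Aza\"{\i}s and Muller-Gueudin, whose proof uses vector martingales. We deduce both conclusions from a single covariance inequality, which we prove directly. The only limit theorems required are the Borel--Cantelli lemma and L\'evy's continuity theorem. Our hypotheses are weaker than the original ones. We also repair a mixing condition and restore a missing constant in the limit variance.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A piecewise-deterministic Markov process (PDMP), in the sense of Davis \cite{Dav}, follows a flow $\Phi$ in an open set $E\subset\R^d$ and is relocated from time to time by a transition kernel $\cQ$. Jumps are triggered at a state-dependent rate $\lambda$, and are forced when the flow reaches $\partial E$. The trajectory is encoded by the post-jump locations $Z_k$ and the inter-jumping times $S_{k+1}$. A basic statistical problem is to recover $\lambda$ from the first $n$ of these pairs.

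\smallskip

For one-dimensional processes this problem is treated by Krell \cite{Krell} and by Krell and Schmisser \cite{KS}, among others. Aza\"{\i}s and Muller-Gueudin \cite{AMG} allow any dimension as well as forced jumps. They write $\lambda\circ\Phi=(\nu_\infty f)/(\nu_\infty G)$, where $\nu_\infty$ is the invariant density of $(Z_k)$, and $f$ and $G$ are the conditional density and survival function of $S_{k+1}$ given $Z_k$. Their main result \cite[Theorem 3.3]{AMG} is that recursive kernel estimators of $\nu_\infty f$, $\nu_\infty G$ and $\nu_\infty$ are strongly consistent and jointly asymptotically normal.

\smallskip

The proof in \cite{AMG} splits the error into a three-dimensional martingale and twelve remainder terms, and examines the six entries of the bracket of the martingale. It relies on the Harris recurrence of two chains, on their ergodic theorem, and on four results from Duflo's book \cite{Duflo}: a law of large numbers and a central limit theorem for vector martingales, a lemma on weighted averages, and an almost sure rate for Lipschitz mixing models. We know of no other proof. The recent study of Aza\"{\i}s and Denis \cite{AD} takes the central limit theorem for this estimator from \cite{AMG}, and again uses vector martingales for competing estimators.

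\smallskip

Here the theorem is derived from one inequality. If $U$ depends on the observations up to $(Z_j,S_{j+1})$, and $g(z,s)$ vanishes for $z$ outside a small ball, then
$$|\Cov(U,g(Z_k,S_{k+1}))|\leq C\,r^{k-j}\,\|U\|_{L^2}\,\|g\|_{L^1},\qquad j<k,$$
with $r<1$ (Proposition \ref{prop:cov}). A rescaled kernel has the same $L^1$-norm whatever its bandwidth, so the shrinking window costs nothing in the last factor. Applied to the summands, the inequality bounds the variance, and almost sure convergence follows because the summands are nonnegative. Applied to their complex exponentials, it shows that the characteristic function of the sum is asymptotically the one we would have for independent observations. No martingale, ergodic theorem or blocking is needed.

\smallskip

The ingredients have a history. That kernel estimators behave under weak dependence as they do under independence is classical; see Robinson \cite{Rob}. Comparing a characteristic function with the product of the marginal ones through covariances goes back at least to Newman \cite{New}. The closest method is the dependent Lindeberg lemma of Bardet, Doukhan, Lang and Ragache \cite{BDLR}, which involves the same covariances as our Appendix \ref{ss:clt} and which they apply to the non-recursive density estimator of a stationary sequence. The second telescoping in that appendix belongs to Rio's version of the Lindeberg method \cite{Rio}, used for kernel estimators by Coulon-Prieur and Doukhan \cite{CPD}. Dependence is measured through conditional densities in \cite{WHH}, weak convergence is upgraded by regularity in \cite{BC,MS}, and the subsequence argument for nonnegative summands is the one used by Etemadi \cite{Ete}. Our contribution is to observe that the hypotheses of \cite{AMG} give the inequality above, and that it suffices for the whole theorem. Being useful at every lag, it also removes the customary step of bounding each covariance in two ways and cutting the sum at a bandwidth-dependent lag (see for instance \cite{LPS}).

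\smallskip

Two points of the printed statement in \cite{AMG} need correction. The contraction hypothesis is written for the product coupling, and then no model with a transition density satisfies it. We allow any coupling, which gives a weaker and satisfiable condition (Remarks \ref{rem:contraction} and \ref{rem:example}). In addition, the limit variance lacks a factor coming from the initial bandwidths (Remark \ref{rem:compare}). All numbers quoted from \cite{AMG} refer to its arXiv version.

\smallskip

Section \ref{sec:2} sets out the model and the assumptions, and Section \ref{sec:3} states the results. The covariance inequality is proved in Appendix \ref{app:cov} and the theorem in Appendix \ref{app:main}. Appendix \ref{app:extra}, on which the theorem does not depend, treats two situations where contraction can be dispensed with.

\section{Problem formulation}\label{sec:2}

\paragraph{List of notations:} We write $|\cdot|$ for the Euclidean norm, $B_p(x,\delta)$ for a ball of $\R^p$, $\lip{h}$ for the Lipschitz constant of $h$, and $\mu(h)=\int h\,\ud\mu$. For random variables, $\|\cdot\|_p$ is the $L^p$-norm, $\Var$ is the covariance matrix, and $\Cov(U,V)=\E[UV]-\E U\,\E V$, also when $U$ and $V$ are complex.

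\subsection{Definition and notation}

Let $E\subset\R^d$ be open, $\Phi$ a flow on $\R^d$ and $\lambda\geq0$ a jump rate. For $y\in\overline E$, let $\cQ(y,\cdot)$ be a probability density on $E$. Put $t^+(z)=\inf\{s>0:\Phi(z,s)\in\partial E\}$. On the set $\mathring F=\{(z,s):z\in E,~0<s<t^+(z)\}$ define
$$G(z,s)=\exp\left(-\int_0^s\lambda(\Phi(z,u))\,\ud u\right)\qquad\text{and}\qquad f(z,s)=\lambda(\Phi(z,s))\,G(z,s).$$
From $z$, the time to the next jump has the law $\cS(z,\cdot)$ on $\R_+$ which has density $f(z,\cdot)$ on $(0,t^+(z))$ and puts any remaining mass at $t^+(z)$. If this time equals $s$, the next location has density $\cQ(\Phi(z,s),\cdot)$.

\smallskip

Set $\xi_k=(Z_k,S_{k+1})$ and $\F_k=\sigma(\xi_0,\dots,\xi_k)$. For $k\geq1$, the conditional law of $\xi_k$ given $\F_{k-1}$ is thus
\begin{equation}\label{eq:law}
q_k(z)\,m(\ud z,\ud s),\qquad\text{where}\quad q_k(z)=\cQ(\Phi(Z_{k-1},S_k),z)\quad\text{and}\quad m(\ud z,\ud s)=\ud z\,\cS(z,\ud s).
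\end{equation}
The sequence $(Z_k)$ is a Markov chain. We call $\cP$ its kernel and $\nu_k$ the law of $Z_k$.

\subsection{Assumptions}

The ergodicity and regularity conditions are those of \cite[Assumptions 2.1 and 2.3]{AMG}.

\begin{hyp}\label{hyp:erg}
For some probability $\nu_\infty$ on $E$, we have $\|\cP^k(z,\cdot)-\nu_\infty\|_{TV}\to0$ for every $z\in E$.
\end{hyp}

\begin{hyps}\label{hyp:reg}
The functions $\cQ$ and $f$ are bounded, and $t^+$ is continuous, so that $\mathring F$ is open. There is a constant $L$ such that, for $y\in\overline E$, $z,z'\in E$ and $0<s,s'<t^+(z)\wedge t^+(z')$,
\begin{gather*}
|\cQ(y,z)-\cQ(y,z')|\leq L|z-z'|,\qquad |G(z,s)-G(z',s)|\leq L|z-z'|,\\
|f(z,s)-f(z',s')|\leq L(|z-z'|+|s-s'|).
\end{gather*}
\end{hyps}

\noindent
Letting $k\to\infty$ in $\nu_{k+1}=\nu_k\cP$ shows that $\nu_\infty$ is invariant. It therefore has the density
\begin{equation}\label{eq:nu}
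\nu_\infty(z)=\iint\cQ(\Phi(y,s),z)\,\cS(y,\ud s)\,\nu_\infty(\ud y).
\end{equation}
Like every $q_k$, this density is $L$-Lipschitz on $E$ and takes its values in $[0,\|\cQ\|_\infty]$. The last condition is a contraction property.

\begin{hyp}\label{hyp:con}
Each $\cP(z,\cdot)$ has a finite first moment. There is $\rho\in(0,1)$ such that, for all $z,z'\in E$, some coupling $(V,V')$ of $\cP(z,\cdot)$ and $\cP(z',\cdot)$ satisfies $\E|V-V'|\leq\rho|z-z'|$.
\end{hyp}

\begin{rem}\label{rem:contraction}
The corresponding condition in \cite[Assumptions 2.4]{AMG} reads
$$\iint|u-v|^{a_1}\,\cP(z,\ud u)\,\cP(z',\ud v)\leq a_2|z-z'|^{a_1},\qquad a_1\geq1,\quad a_2<1.$$
It implies Assumption \ref{hyp:con}: Fubini's theorem gives the first moment, and Jensen's inequality gives the contraction. At $z=z'$, however, it forces $\cP(z,\cdot)$ to be a Dirac mass, although this law has a density. The natural reading is that the laws have moments of order $a_1$ and that the inequality holds for some coupling. This reading implies Assumption \ref{hyp:con} as well, so our result covers both. The further requirement $\cQ(\Phi(\cdot,\cdot),\cdot)\in\mathrm{Li}(r_1,r_2)$ made in \cite{AMG} is not needed.
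\end{rem}

\begin{rem}\label{rem:example}
Our assumptions are compatible. Take $E=(0,1)$, $\Phi(z,s)=z+s$, $\lambda=1$ and $\cQ(y,z)=1+(y-\frac12)(z-\frac12)$. Then $t^+(z)=1-z$ and $f=G=e^{-s}$, while $\cQ\geq3/4$ gives Doeblin's condition. With a common exponential clock, the pre-jump locations $y,y'$ reached from $z,z'$ satisfy $|y-y'|\leq|z-z'|$. The post-jump locations can then be coupled so as to differ with probability $|y-y'|/8$. Hence $\rho=1/8$ works.
\end{rem}

\section{Estimation procedure}\label{sec:3}

\subsection{Inference for the inter-jumping times}

\begin{hyp}\label{hyp:ker}
For $p\in\{1,d\}$, the kernel $\K_p$ is a bounded probability density on $\R^p$ supported in $B_p(0,\delta)$. We set $\tau_p^2=\int\K_p^2$.
\end{hyp}

\noindent
The bandwidths are $v_k=v_0(k+1)^{-\alpha}$ and $w_k=w_0(k+1)^{-\beta}$. With $\gamma=\alpha d+\beta$, the admissible exponents of \cite{AMG} form the set
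$$\mathcal A=\{(\alpha,\beta)~:~\alpha>0,~\beta>0,~1-2\min(\alpha,\beta)<\gamma<1\}.$$
Given $(x,t)\in\mathring F$, let
$$y_k(z,s)=\frac1{v_k^d}\,\K_d\left(\frac{z-x}{v_k}\right)
\begin{bmatrix}w_k^{-1}\,\K_1\big((s-t)/w_k\big)\\ \mathbf 1_{\{s>t\}}\\ 1\end{bmatrix}.$$
The three estimators of \cite{AMG} and their targets are
$$\widehat\Theta_n=\begin{bmatrix}\widehat{\mathcal F}^n(x,t)\\ \widehat{\mathcal G}^n(x,t)\\ \widehat\nu^n_\infty(x)\end{bmatrix}=\frac1n\sum_{k=0}^{n-1}y_k(\xi_k)
\qquad\text{and}\qquad
\Theta=\nu_\infty(x)\begin{bmatrix}f(x,t)\\ G(x,t)\\ 1\end{bmatrix}.$$

\begin{theo}\label{theo:main}
Suppose that Assumptions \ref{hyp:erg}, \ref{hyp:reg}, \ref{hyp:con} and \ref{hyp:ker} hold. Let $(x,t)\in\mathring F$, $(\alpha,\beta)\in\mathcal A$ and $v_0,w_0>0$. Then, whatever the law of $Z_0$,
$$\widehat\Theta_n\stackrel{a.s.}{\longrightarrow}\Theta\qquad\text{and}\qquad n^{\frac{1-\alpha d-\beta}2}\big(\widehat\Theta_n-\Theta\big)\stackrel d\longrightarrow\mathcal N(0_3,\Sigma),$$
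where
$$\Sigma=\mathrm{diag}\left(\frac{\tau_d^2\,\tau_1^2\,\nu_\infty(x)f(x,t)}{v_0^d\,w_0\,(1+\alpha d+\beta)},~0,~0\right).$$
\end{theo}
\begin{proof}
See Appendices \ref{app:cov} and \ref{app:main}.
\end{proof}

\begin{rem}\label{rem:compare}
The variance printed in \cite{AMG} does not contain the factor $1/(v_0^dw_0)$, which is lost in Appendix B.3.2 there when the weights $1/(v_j^dw_j)$ are summed. The two formulas agree if $v_0^dw_0=1$. Apart from this correction, Theorem \ref{theo:main} contains \cite[Theorem 3.3]{AMG}. The latter also asks for smooth kernels, for $\nu_\infty(x)f(x,t)>0$, and for a smallness condition on $(v_0,w_0)$.
\end{rem}

The consistency proof of \cite{AMG} does not use contraction. So that nothing is lost, we record this refinement, along with a case in which contraction is not needed at all.

\begin{prop}\label{prop:extra}
Remove Assumption \ref{hyp:con} from Theorem \ref{theo:main}. The almost sure convergence still holds. If $E$ has finite Lebesgue measure, so does the asymptotic normality.
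\end{prop}
\begin{proof}
See Appendix \ref{app:extra}.
\end{proof}

\subsection{Estimation of the jump rate}

\begin{cor}
In the setting of Theorem \ref{theo:main}, suppose that $\nu_\infty(x)f(x,t)>0$. Then $\widehat{\mathcal F}^n(x,t)/\widehat{\mathcal G}^n(x,t)$, taken to be $0$ when the denominator vanishes, tends almost surely to $\lambda(\Phi(x,t))$, and
$$n^{\frac{1-\gamma}2}\left(\frac{\widehat{\mathcal F}^n(x,t)}{\widehat{\mathcal G}^n(x,t)}-\lambda(\Phi(x,t))\right)\stackrel d\longrightarrow\mathcal N\left(0,\frac{\tau_d^2\,\tau_1^2\,\lambda(\Phi(x,t))}{v_0^d\,w_0\,(1+\gamma)\,\nu_\infty(x)G(x,t)}\right).$$
\end{cor}
\begin{proof}
Combine Theorem \ref{theo:main}, the identity $f=(\lambda\circ\Phi)\,G$ and Slutsky's lemma.
\end{proof}

\noindent
For fixed bandwidths, the restored factor does not depend on $(x,t)$. The selection rule of \cite{AMG}, which maximizes $\nu_\infty G$ along the reverse flow, is therefore unaffected.

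\appendix

\section{Ergodicity and covariances}\label{app:cov}

Since $\Theta$ and $\Sigma$ do not depend on the starting point, we may condition on $Z_0$ and assume that it is deterministic. From now on, $C$ and the constants in $O(\cdot)$ are deterministic. They do not depend on the indices $j,k,l,n$, on the variables $z$ and $\varepsilon$, or on $U$, $g$ and $h$.

\begin{prop}\label{prop:cov}
Let $B\subset E$ be a closed ball and $r=\rho^{1/(2d+4)}$. For $0\leq j<k$ and $z\in B$,
\begin{equation}\label{eq:dens}
\big\|\E[q_k(z)\,|\,\F_j]-\nu_\infty(z)\big\|_2\leq C\,r^{k-j}.
\end{equation}
If $U$ is bounded and $\F_j$-measurable, and $g$ is bounded, measurable and zero outside $B\times\R_+$, both possibly complex, then
\begin{equation}\label{eq:cov}
|\Cov(U,g(\xi_k))|\leq C\,r^{k-j}\,\|U\|_2\,m(|g|).
\end{equation}
\end{prop}

\begin{proof}
Assumption \ref{hyp:con} gives $\lip{\cP h}\leq\rho\lip h$ for every Lipschitz $h$. For $h=|\cdot|$ this yields $\cP h(z)\leq\rho|z|+C$, so that $\sup_k\E|Z_k|<\infty$. By Assumption \ref{hyp:erg} and truncation, $\nu_\infty$ has a finite first moment too. By invariance, for every Lipschitz $h$,
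$$|\cP^lh(z)-\nu_\infty(h)|\leq\int|\cP^lh(z)-\cP^lh(y)|\,\nu_\infty(\ud y)\leq\rho^l\lip h\,(|z|+C).$$
Since $\E[h(Z_k)\,|\,\F_j]=\E[\cP^{k-j-1}h(Z_{j+1})\,|\,\F_j]$, it follows that
\begin{equation}\label{eq:weak}
\big\|\E[h(Z_k)\,|\,\F_j]-\nu_\infty(h)\big\|_1\leq C\,\rho^{k-j}\lip h.
\end{equation}

We test this on a bump at $z\in B$. Fix a Lipschitz probability density $\chi$ supported in $B_d(0,\eta)$, where $B+B_d(0,\eta)\subset E$. For $0<\varepsilon\leq1$, let $h=\varepsilon^{-d}\chi((\cdot-z)/\varepsilon)$, so that $\lip h\leq C\varepsilon^{-d-1}$. As $q_k$ and $\nu_\infty$ are $L$-Lipschitz,
$$\E[h(Z_k)\,|\,\F_{k-1}]=\int h(y)\,q_k(y)\,\ud y=q_k(z)+O(\varepsilon)\qquad\text{and}\qquad\nu_\infty(h)=\nu_\infty(z)+O(\varepsilon).$$
The variable $D(z)=\E[q_k(z)\,|\,\F_j]-\nu_\infty(z)$ is bounded by $\|\cQ\|_\infty$. Hence, by \eqref{eq:weak},
$$\|D(z)\|_2^2\leq\|\cQ\|_\infty\|D(z)\|_1\leq C\big(\varepsilon+\varepsilon^{-d-1}\rho^{k-j}\big),$$
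and $\varepsilon=\rho^{(k-j)/(d+2)}$ gives \eqref{eq:dens}. Finally, by \eqref{eq:law} and Fubini's theorem,
$$\Cov(U,g(\xi_k))=\int\Cov(U,q_k(z))\,g(z,s)\,m(\ud z,\ud s).$$
As $|\Cov(U,q_k(z))|=|\Cov(U,D(z))|\leq\|U\|_2\|D(z)\|_2$, we obtain \eqref{eq:cov}.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{app:main}

\subsection{Reduction and plan of the proof}\label{ss:red}

Choose a closed ball $B$ centered at $x$ and an interval $I$ centered at $t$, of positive radii, with $B\times I\subset\mathring F$. There is $k_0\geq1$ such that $B_d(x,\delta v_k)\subset B$ and $B_1(t,\delta w_k)\subset I$ for $k\geq k_0$. For these $k$, the time window avoids the forced jumps. We replace $y_k$ by $0$ for $k<k_0$, which changes $\widehat\Theta_n$ by $O(1/n)$ and affects neither conclusion. Put
$$Y_k=y_k(\xi_k),\qquad W_n=\sum_{k<n}Y_k\qquad\text{and}\qquad b_n=n^{(1+\gamma)/2}.$$
We must show that $W_n/n\to\Theta$ almost surely and that $(W_n-n\Theta)/b_n\to\mathcal N(0_3,\Sigma)$ in law. We compute the moments of one summand, then apply \eqref{eq:cov} once for each conclusion.

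\subsection{Moments of one summand}

For $k\geq1$, the law of $\xi_k$ is $\nu_k(z)\,m(\ud z,\ud s)$, where $\nu_k(z)=\E q_k(z)\leq\|\cQ\|_\infty$. The kernels integrate to one and $|y_k|\leq Ck^\gamma$, so
\begin{equation}\label{eq:mom}
m(|y_k|)\leq\|f\|_\infty+2\qquad\text{and}\qquad\E|Y_k|^p\leq Ck^{(p-1)\gamma},\quad p=1,2,3.
\end{equation}
By \eqref{eq:dens} with $j=0$, we have $\nu_k(z)=\nu_\infty(z)+O(r^k)$ on $B$. For $k\geq k_0$, a change of variables and the Lipschitz properties of $\nu_\infty$, $f$ and $G$ give
\begin{equation}\label{eq:mean}
\E Y_k=\iint\K_d(u)\,\K_1(s)\,\nu_k(x+v_ku)\begin{bmatrix}f(x+v_ku,t+w_ks)\\ G(x+v_ku,t)\\ 1\end{bmatrix}\ud u\,\ud s=\Theta+O\big(k^{-\min(\alpha,\beta)}\big).
\end{equation}
Summing, and using $(\alpha,\beta)\in\mathcal A$, we get
\begin{equation}\label{eq:bias}
\E W_n-n\Theta=O\big(n^{1-\min(\alpha,\beta)}\big)=o(b_n).
\end{equation}
The same change of variables with squared kernels shows that the first coordinate of $Y_k$ satisfies
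$$v_k^dw_k\,\E\big[(Y_k^{(1)})^2\big]\longrightarrow\tau_d^2\,\tau_1^2\,\nu_\infty(x)f(x,t).$$
The other two coordinates are at most $Ck^{\alpha d}$, so every other entry of $\E[Y_kY_k^\top]$ is at most $Ck^{\alpha d}\,\E|Y_k|=o(k^\gamma)$. As $\E Y_k$ is bounded and $v_k^dw_k=v_0^dw_0(k+1)^{-\gamma}$, we find $k^{-\gamma}\Var(Y_k)\to(1+\gamma)\Sigma$. Therefore
\begin{equation}\label{eq:var}
b_n^{-2}\sum_{k<n}\Var(Y_k)\longrightarrow\Sigma.
\end{equation}

\subsection{Almost sure convergence}

Apply \eqref{eq:cov} to each coordinate. By \eqref{eq:mom},
$$\E|W_n-\E W_n|^2\leq\sum_{k<n}\E|Y_k|^2+C\sum_{j<k<n}r^{k-j}\,n^{\gamma/2}\leq Cn^{1+\gamma}.$$
Take an integer $p$ with $p(1-\gamma)>1$. Along $n_l=l^p$, Chebyshev's inequality, the Borel--Cantelli lemma and \eqref{eq:bias} give $W_{n_l}/n_l\to\Theta$ almost surely. The summands are nonnegative, so for $n_l\leq n\leq n_{l+1}$ we have, coordinatewise,
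$$\frac{W_{n_l}}{n_{l+1}}\leq\frac{W_n}n\leq\frac{W_{n_{l+1}}}{n_l}.$$
Since $n_{l+1}/n_l\to1$, we conclude that $W_n/n\to\Theta$ almost surely.

\subsection{Asymptotic normality}\label{ss:clt}

Fix $u\in\R^3$, on which the constants may now depend. For given $n$, put
$$\theta=u/b_n,\qquad e_k=e^{\ii\theta\cdot Y_k},\qquad\Pi_k=e_0\cdots e_{k-1},\qquad\Pi_0=1.$$
We have $\Pi_k=1+\sum_{j<k}\Pi_j(e_j-1)$. Apply \eqref{eq:cov} to $U=\Pi_j(e_j-1)$ and $g=e^{\ii\theta\cdot y_k}-1$, which satisfy $|U|\leq|\theta||Y_j|$ and $|g|\leq|\theta||y_k|$. With \eqref{eq:mom}, this gives, for $k<n$,
$$|\Cov(\Pi_k,e_k)|\leq\sum_{j<k}\big|\Cov\big(\Pi_j(e_j-1),e_k-1\big)\big|\leq C|\theta|^2n^{\gamma/2}\sum_{j<k}r^{k-j}\leq Cn^{-1-\gamma/2}.$$
Now $\E\Pi_{k+1}=\E\Pi_k\,\E e_k+\Cov(\Pi_k,e_k)$ and $|\E e_k|\leq1$, so these errors add up to
$$\Big|\E e^{\ii\theta\cdot W_n}-\prod_{k<n}\E e^{\ii\theta\cdot Y_k}\Big|\leq Cn^{-\gamma/2}.$$
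Multiplying by $e^{-\ii\theta\cdot\E W_n}$, we obtain $\E e^{\ii\theta\cdot(W_n-\E W_n)}=\prod_{k<n}(1+c_k)+o(1)$, where, by Taylor's formula and \eqref{eq:mom},
$$c_k=\E e^{\ii\theta\cdot(Y_k-\E Y_k)}-1=-\tfrac12\,\theta^\top\Var(Y_k)\,\theta+O\big(b_n^{-3}n^{2\gamma}\big).$$
Uniformly in $k<n$, the first term on the right is $O(1/n)$, and the second is $O(n^{-(3-\gamma)/2})=o(1/n)$. Hence, by \eqref{eq:var},
$$\prod_{k<n}(1+c_k)=\exp\Big(\sum_{k<n}c_k+O(1/n)\Big)\longrightarrow\exp\big(-\tfrac12\,u^\top\Sigma u\big).$$
L\'evy's continuity theorem gives $(W_n-\E W_n)/b_n\to\mathcal N(0_3,\Sigma)$ in law, and \eqref{eq:bias} allows us to replace $\E W_n$ by $n\Theta$. This proves Theorem \ref{theo:main}.\hfill$\Box$

\section{Proof of Proposition \ref{prop:extra}}\label{app:extra}

\paragraph{Consistency.} This part condenses the argument of \cite{AMG}. The reduction of Appendix \ref{ss:red} and the bounds \eqref{eq:mom} do not use Assumption \ref{hyp:con}. As $\sum_{k\geq1} k^{-2}\,\E|Y_k|^2<\infty$, the convergence of $L^2$-bounded martingales and Kronecker's lemma give
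$$\frac1n\sum_{k=1}^{n-1}\big(Y_k-\E[Y_k\,|\,\F_{k-1}]\big)\stackrel{a.s.}{\longrightarrow}0.$$
The change of variables in \eqref{eq:mean}, with $q_k$ in place of $\nu_k$, shows that
$$\E[Y_k\,|\,\F_{k-1}]=q_k(x)\,\big(f(x,t),G(x,t),1\big)^\top+O\big(k^{-\min(\alpha,\beta)}\big).$$
It remains to see that the event $A=\{n^{-1}\sum_{k=1}^nq_k(x)\to\nu_\infty(x)\}$ has probability one. Write $\prob_\mu$ for the law of $(\xi_k)$ when $Z_0$ has law $\mu$. Under $\prob_{\nu_\infty}$ this sequence is stationary, and it is mixing by Assumption \ref{hyp:erg}. Birkhoff's theorem and \eqref{eq:nu} give $\prob_{\nu_\infty}(A)=1$. Since $A$ is shift-invariant, $\prob_{\nu_0}(A)=\prob_{\nu_k}(A)$ for all $k$, and this tends to $1$ by Assumption \ref{hyp:erg}.

\paragraph{State spaces of finite measure.} By dominated convergence,
$$\sup_{z\in E}\|\cP^{l+1}(z,\cdot)-\nu_\infty\|_{TV}\leq\|\cQ\|_\infty\int_E\|\cP^l(y,\cdot)-\nu_\infty\|_{TV}\,\ud y\longrightarrow0.$$
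Some power of $\cP$ therefore reduces the oscillation of every bounded function by at least half. It follows that $|\cP^lh-\nu_\infty(h)|\leq C\rho^l\sup|h|$ for some $\rho\in(0,1)$, so \eqref{eq:weak} holds with $\sup|h|$ in place of $\lip h$. Assumption \ref{hyp:con} served only to obtain \eqref{eq:weak} for the bump $h$, which also satisfies $\sup|h|\leq C\varepsilon^{-d-1}$. The rest of the proof of Theorem \ref{theo:main} is unchanged.\hfill$\Box$

\end{document}
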